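\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbf{C}}}
\newcommand{\PP}{{\mathbf{P}}}
\newcommand{\EE}{{\mathbf{E}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\e}{\varepsilon}
\newcommand{\MA}{\mathrm{MA}}

\begin{document}

\title{Equidistribution of Fekete points by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berman and Boucksom that Fekete points equidistribute towards the equilibrium measure. It covers an arbitrary big line bundle, non-pluripolar compact set and continuous weight. The number of Fekete points in an open set is bounded below by the dimension of an explicit space, spanned by products of random sections. Neither Bergman kernels nor the Monge-Amp\`ere energy are used.
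\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a non-polar compact subset of $\C$. The points $z_0,\dots,z_k\in E$ are called \emph{Fekete points} when they maximize
$$\prod_{0\le i<j\le k}|z_i-z_j|.$$
As $k\to\infty$ they distribute according to the equilibrium measure of $E$, with or without an external weight \cite{ST}. The classical proof views the logarithm of this product as a discrete logarithmic energy. In $\C^n$ one maximizes instead, following Leja, the Vandermonde determinant of the monomials of degree at most $k$. This determinant does not factor, and equidistribution remained a conjecture until it was proved by Berman and Boucksom \cite{BB08} (see \cite{BBW} for the published account, with Witt Nystr\"om). Their theorem concerns sections of a big line bundle, polynomials being the case of $\mathcal O(1)$ on $\PP^n$. The purpose of this note is to give a simpler proof in the same generality.

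We follow the notation of \cite{BB08}. Let $L$ be a big line bundle on a connected compact complex manifold $X$ of dimension $n$. Metrics on $L$ are written $e^{-\phi}$, where $\phi$ is called a \emph{weight}, so that $|s|_{k\phi}=|s|e^{-k\phi}$ for $s\in H^0(kL)$. We normalize $dd^c=\frac i\pi\partial\bar\partial$. If a psh weight $w$ is locally bounded on a non-empty Zariski open set, then $\MA(w)$ denotes the Bedford-Taylor measure $(dd^cw)^n$ on that set, extended by zero.

Fix a compact set $E\subset X$ which is not locally pluripolar, and a continuous weight $\phi$ on $L$. Put
$$\phi_E:=\sup\{\tau:\ \tau\text{ psh weight on }L,\ \tau\le\phi\text{ on }E\}.$$
The usc regularization $\phi_E^*$ is a psh weight with minimal singularities, hence locally bounded on a Zariski open set. The \emph{equilibrium measure} is
$$\mu_{(E,\phi)}:=\MA(\phi_E^*),$$
and we write $M$ for its mass. Let $N_k:=\dim H^0(kL)$. A \emph{Fekete configuration} for $(E,k\phi)$ is a point $P_k=(x_1,\dots,x_{N_k})$ of $E^{N_k}$ at which $|\det(e_i(x_j))|_{k\phi}$ is maximal, $(e_i)$ being any basis of $H^0(kL)$. We set $\delta_{P_k}:=N_k^{-1}\sum_j\delta_{x_j}$.

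\begin{thm}[Berman-Boucksom]\label{thm:main}
Let $L$, $E$ and $\phi$ be as above, and let $P_k$ be a Fekete configuration for $(E,k\phi)$ for each large $k$. Then
$$\lim_{k\to\infty}\delta_{P_k}=M^{-1}\mu_{(E,\phi)}$$
in the weak topology of measures on $X$.
\end{thm}

The proof in \cite{BB08,BBW} is a variational argument based on the two main theorems of \cite{BB10}. One identifies the growth rate of the maximal determinant with the Monge-Amp\`ere energy of $\phi_E^*$, and the other says that this energy is differentiable in $\phi$. The first relies in turn on Berman's Bergman kernel asymptotics for weights of arbitrary curvature, and on the $C^{1,1}$ regularity of envelopes \cite{Ber}. A different proof was found by Lev and Ortega-Cerd\`a \cite{LO} in the case where $E=X$ and $\phi$ is smooth and strictly psh, following work of Marzo and Ortega-Cerd\`a on the sphere \cite{MO}. It combines Landau's approach to sampling with Bergman kernel estimates, and gives a rate of convergence. Rates for ample $L$ and sufficiently regular $(E,\phi)$ are obtained in \cite{DMN}, also by means of Bergman kernels.

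Our proof is closest in spirit to \cite{LO}, since it compares the Fekete points with a set of interpolation nodes. The difference is that the nodes and their Lagrange sections are written down explicitly. Chung and Yao \cite{CY} observed that $k+n$ generic hyperplanes in $\C^n$, intersected $n$ at a time, give interpolation nodes of degree $k$. The Lagrange polynomial of a node is the product of the equations of the $k$ hyperplanes which miss it. We replace the hyperplanes by independent random divisors in a fixed linear system. Crofton's formula then says that the nodes are distributed on average like a Monge-Amp\`ere measure, and the law of large numbers gives the size of the Lagrange sections. Linear algebra turns this into a lower bound for the number of Fekete points in any open set, which suffices because the total number is known.

None of the results of \cite{Ber,BB10} mentioned above is needed. Besides Crofton's formula and the law of large numbers, we use only the background material (a)--(d) below, on which the original proof also rests.

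\begin{rem}
The extremal property of $P_k$ enters only through the inequality \eqref{eq:sampling}, in which the constant $N_k$ could be replaced by any $e^{o(k)}$. The proof therefore applies to all configurations with subexponential Lebesgue constants, another result of \cite{BBW}. We do not reprove the asymptotics of the maximal determinant, and we obtain no rate of convergence.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume that $X$ is projective. Indeed $X$ is Moishezon, so there is a modification $\pi:X'\to X$ with $X'$ a projective manifold. Sections and psh weights on multiples of $\pi^*L$ are pull-backs from $X$. Hence any lift of $P_k$ is a Fekete configuration for $(\pi^{-1}E,k\pi^*\phi)$, and the equilibrium measure of $(\pi^{-1}E,\pi^*\phi)$ pushes forward to $\mu_{(E,\phi)}$.

We shall use the following standard facts.
\begin{itemize}
\item[(a)] (Bedford-Taylor \cite{BT}.) The measures $\MA(w)$ do not charge pluripolar sets, and $\phi_E=\phi_E^*$ outside a pluripolar set. On locally bounded psh functions, $(dd^c\cdot)^n$ is weakly continuous under uniform limits and a.e.\ increasing limits. Thus if $w_j\to w$ in one of these two ways, and these psh weights are all locally bounded on the same Zariski open set, then
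\begin{equation}\label{eq:lsc}
\liminf_{j\to\infty}\int_G\MA(w_j)\ge\int_G\MA(w)\quad\text{for every open }G\subset X.
\end{equation}
\item[(b)] (Volume formula \cite{Bou,BEGZ}.) The Monge-Amp\`ere mass of any psh weight with minimal singularities is $\lim_k n!N_k/k^n>0$. In particular $N_k\sim Mk^n/n!$. (For ample $L$ this is asymptotic Riemann-Roch.)
\item[(c)] (Kodaira's lemma \cite[\S2.2]{Laz}.) For every line bundle $A$ we have $H^0(pL-A)\ne0$ for all large $p$.
\item[(d)] (Ohsawa-Takegoshi extension from a point \cite{OT,Man}.) There exist a line bundle $A$ with a smooth weight $\alpha$, and a smooth volume form $dV$, with the following property. If $\tau$ is a psh weight on any line bundle $F$ and $\tau(x)>-\infty$, then some $s\in H^0(F+A)$ satisfies $|s(x)|_{\tau+\alpha}=1$ and $\int_X|s|^2_{\tau+\alpha}\,dV\le1$.
\end{itemize}

By a \emph{Fubini-Study weight} we mean a psh weight of the form
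\begin{equation}\label{eq:FS}
u=\frac1{2m}\log\sum_{i=1}^d|\sigma_i|^2,\qquad\sigma_i\in H^0(mL)\text{ not all zero}.
\end{equation}
Common zeros of the $\sigma_i$ are allowed. Since $e^{u-\phi}$ is continuous and $\phi_E^*$ is usc, the set $\{u>\phi_E^*\}$ is open.

The maximal determinant is non-zero, because no non-zero section vanishes on $E$. The points of $P_k$ are therefore distinct, and we regard $P_k$ as a subset of $E$. The main step is the following estimate, proved in \S\ref{sec:count}.

\begin{lem}\label{lem:count}
Every Fubini-Study weight $u$ satisfies
$$\liminf_{k\to\infty}\frac{n!}{k^n}\,\#\big(P_k\cap\{u>\phi\}\big)\ \ge\ \int_{\{u>\phi_E^*\}}\MA(u).$$
\end{lem}

We also need two well-known properties of envelopes, which go back to Siciak, Zaharjuta and Bedford-Taylor in $\C^n$ (see \cite{BB10,BBW} for big line bundles). The usual proofs are recalled in \S\ref{sec:env}.

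\begin{lem}\label{lem:env}
Let $\psi$ be a continuous weight on $L$.
\begin{itemize}
\item[(i)] There is an increasing sequence of Fubini-Study weights $u_j$, with $u_j\le\psi$ on $E$, which converges to $\psi_E^*$ outside a pluripolar set.
\item[(ii)] The measure $\MA(\psi_E^*)$ is concentrated on $E\cap\{\psi_E^*\ge\psi\}$.
\end{itemize}
\end{lem}

To deduce the theorem, let $U\subset X$ be open and set
$$\lambda:=\liminf_{k\to\infty}\frac{n!}{k^n}\,\#(P_k\cap U).$$
Choose a continuous function $\chi\ge0$ with $U=\{\chi>0\}$. For $\e>0$ put $w_\e:=(\phi+\e\chi)_E^*$, and let $u_j$ be given by Lemma \ref{lem:env} for $\psi=\phi+\e\chi$. Then $E\cap\{u_j>\phi\}\subset U$, so Lemma \ref{lem:count} gives
$$\lambda\ge\int_{\{u_j>\phi_E^*\}}\MA(u_j)\ge\int_{\{u_i>\phi_E^*\}}\MA(u_j)\qquad\text{for }j\ge i.$$
The weights $u_j$ and $w_\e$ are locally bounded on $\{u_1>-\infty\}$. Letting $j\to\infty$ by means of \eqref{eq:lsc}, and then $i\to\infty$, we get
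$$\lambda\ge\int_{\{w_\e>\phi_E^*\}}\MA(w_\e).$$
By Lemma \ref{lem:env}(ii) and (a), $\MA(w_\e)$-almost every point of $U$ lies in $E$ and satisfies
$$w_\e\ge\phi+\e\chi>\phi\ge\phi_E=\phi_E^*.$$
Hence $\lambda\ge\int_U\MA(w_\e)$. Since $\phi_E^*\le w_\e\le\phi_E^*+\e\max\chi$, we may let $\e\to0$ using \eqref{eq:lsc} again, and we obtain $\lambda\ge\mu_{(E,\phi)}(U)$. By (b), this reads
$$\liminf_{k\to\infty}\delta_{P_k}(U)\ge M^{-1}\mu_{(E,\phi)}(U).$$
For probability measures, this inequality for all open $U$ is equivalent to weak convergence. \qed

\subsection{Proof of Lemma \ref{lem:count}}\label{sec:count}

For $s\in H^0(kL)$ and $K\subset X$ write $\|s\|_K:=\sup_K|s|_{k\phi}$, with $\|s\|_\emptyset=0$. We have
\begin{equation}\label{eq:sampling}
|s(y)|_{k\phi_E^*}\le\|s\|_E\le N_k\|s\|_{P_k}
\end{equation}
at every point $y$ where $\phi_E^*$ is finite. The first inequality holds because $\frac1k\log(|s|/\|s\|_E)$ is a candidate in the definition of $\phi_E$. The second is Lagrange interpolation at $P_k$: by Cramer's rule the Lagrange sections are quotients of determinants, and so have norm at most $1$ on $E$ by maximality.

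Write $u$ as in \eqref{eq:FS}, let $B$ be the common zero set of the $\sigma_i$, and put
$$G:=\{u>\phi_E^*\},\qquad K:=E\cap\{u\le\phi\}.$$
We must bound $\#(P_k\setminus K)$ from below. Note that $u$ and $\phi_E^*$ are both finite on $G$, since $u\le\phi_E^*+O(1)$.

Let $s_1,s_2,\dots$ be independent random sections of $mL$, each of the form $\sum_ia_i\sigma_i$ with $a$ uniformly distributed on the unit sphere $S\subset\C^d$. For a set $I$ of $n$ indices put
$$Z_I:=\{x\in X\setminus B:\ s_j(x)=0\text{ for all }j\in I\}.$$
By the theorems of Bertini and B\'ezout, $Z_I$ is almost surely a transverse intersection with at most $D$ points, for some constant $D\ge1$. On $X\setminus B$ the form $m\,dd^cu$ is the pull-back of the Fubini-Study form by $[\sigma_1:\dots:\sigma_d]$. Crofton's formula therefore gives
\begin{equation}\label{eq:crofton}
\EE\,\#(Z_I\cap Y)=m^n\int_Y\MA(u)\quad\text{for every Borel set }Y\subset X
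\end{equation}
(see for instance \cite[\S2]{SZ}, applied after resolving the base locus). In particular $Z_I$ almost surely misses any given divisor.

Fix a very ample line bundle $H$. By (c), the large integers are covered by $m$ arithmetic progressions
$$k=p+mr,\qquad r=1,2,\dots,$$
for each of which $pL-DH$ has a non-zero section $\xi$. It is enough to let $k\to\infty$ along one of them, so we fix $p$ and $\xi$.

A \emph{node} is a pair $(I,y)$, where $I\subset\{1,\dots,n+r\}$ has $n$ elements and $y\in Z_I$. A \emph{Lagrange section} for this node is a product
$$q=t\prod_{j\le n+r,\ j\notin I}s_j\ \in H^0(kL),$$
where $t\in H^0(pL)$ vanishes on $Z_I\setminus\{y\}$. We have $q(y')=0$ for every other node $(I',y')$: if $I'=I$ then $t(y')=0$, and otherwise $s_j(y')=0$ for $j\in I'\setminus I$. Call the node \emph{good} if $y\in G$ and one of its Lagrange sections satisfies
\begin{equation}\label{eq:good}
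N_k^2\,\|q\|_K<|q(y)|_{k\phi_E^*}.
\end{equation}

\medskip\noindent
\emph{Step 1: there are at most $\#(P_k\setminus K)$ good nodes.}
For each good node $\nu=(I_\nu,y_\nu)$ choose $q_\nu$ satisfying \eqref{eq:good}, scaled so that $|q_\nu(y_\nu)|_{k\phi_E^*}=1$. Since $q_\nu(y_{\nu'})=0$ for $\nu'\ne\nu$, the $q_\nu$ are linearly independent, and in particular there are at most $N_k$ of them. If there were more than $\#(P_k\setminus K)$, some combination $s=\sum c_\nu q_\nu$ with $\max|c_\nu|=1$ would vanish on $P_k\setminus K$. Then \eqref{eq:sampling} and \eqref{eq:good} would give the contradiction
$$1=\max_\nu|s(y_\nu)|_{k\phi_E^*}\le N_k\|s\|_{P_k}\le N_k\|s\|_K\le N_k\sum_\nu\|q_\nu\|_K<1.$$

\medskip\noindent
\emph{Step 2: let $I=\{1,\dots,n\}$. Almost surely, for every $y\in Z_I\cap G$, the node $(I,y)$ is good for all large $r$.}
Condition on $s_1,\dots,s_n$. We may assume that $Z_I$ has at most $D$ points and misses $\{\xi=0\}$. Fix $y\in Z_I\cap G$. Multiplying $\xi$ by $D$ suitable sections of $H$, we get $t\in H^0(pL)$ which vanishes on $Z_I\setminus\{y\}$ but not at $y$. Put
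$$f_r:=s_{n+1}\cdots s_{n+r},\qquad q:=tf_r.$$

For $x\notin B$ we have $|\sum_ia_i\sigma_i(x)|_{mu}=|a\cdot z|$, where $z\in S$ is the unit vector proportional to $(\sigma_i(x))_i$ in a local frame. The number $c:=\EE\log|a\cdot z|$ is finite, and by unitary invariance it does not depend on $z\in S$. We claim that almost surely
\begin{equation}\label{eq:lln}
|f_r(y)|_{mru}=e^{cr+o(r)},\qquad\sup_{X\setminus B}|f_r|_{mru}\le e^{cr+o(r)}.
\end{equation}
The first statement is the strong law of large numbers. For the second, let $\eta>0$. The functions $z\mapsto\log(|a\cdot z|+\eta)$ are $\eta^{-1}$-Lipschitz on $S$, so the strong law, applied on finite nets, holds for them uniformly in $z$. They dominate $\log|a\cdot z|$, and their mean decreases to $c$ as $\eta\to0$. This proves the claim.

Now $u\le\phi$ on $K$ and $f_r$ vanishes on $B$, while $t$ does not depend on $r$. Hence \eqref{eq:lln} gives
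$$\|q\|_K\le e^{cr+o(r)},\qquad|q(y)|_{k\phi_E^*}=e^{(c+m\gamma)r+o(r)},$$
where $\gamma:=u(y)-\phi_E^*(y)>0$. Since $N_k=O(r^n)$, \eqref{eq:good} holds for all large $r$.

\medskip\noindent
\emph{Step 3: averaging.}
Let $g_r$ be the number of good nodes with $I=\{1,\dots,n\}$. By symmetry in $s_1,\dots,s_{n+r}$, the expected total number of good nodes is $\binom{n+r}n\EE g_r$. The bound of Step 1 is not random, so
$$\#(P_k\setminus K)\ge\binom{n+r}{n}\EE g_r.$$
Step 2, Fatou's lemma and \eqref{eq:crofton} give
$$\liminf_{r\to\infty}\EE g_r\ge m^n\int_G\MA(u).$$
The lemma follows, since $\binom{n+r}n\sim k^n/(m^nn!)$. \qed

\medskip
The comparison of a sampling set with an interpolation set in Step 1 is in the tradition of Landau's density theorems \cite{Lan,NO,LO}. The shape of Lemma \ref{lem:count} is that of the Bedford-Taylor comparison principle, of which Berndtsson \cite{Bern} has given a version for Bergman kernels. The perturbation $\phi+\e\chi$ is borrowed from \cite{BB08}. What appears to be new is the use of random Chung-Yao lattices in place of Bergman kernels; the question of the limiting distributions of such lattices is raised in \cite{CP}.

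\subsection{Proof of Lemma \ref{lem:env}}\label{sec:env}

(i) Let $\cH$ be the set of Fubini-Study weights $u$ with $u<\psi$ on $E$. Take $(A,\alpha)$ as in (d), and a non-zero section $\xi$ of $pL-A$ for some $p$. We first show that $\sup\cH=\psi_E$ outside $\{\xi=0\}$.

Let $\tau$ be a psh weight with $\tau\le\psi$ on $E$, and let $x$ be a point with $\tau(x)>-\infty$ and $\xi(x)\ne0$. Applying (d) to $k\tau$ and $x$ gives sections $s_k\in H^0(kL+A)$. Fix $\e>0$. Then $\tau<\psi+\e$ near $E$, so the mean value inequality, on small balls where $\psi$ oscillates by at most $\e$, yields
$$\sup_E|s_k|_{k\psi+\alpha}\le Ce^{2k\e}$$
with $C$ independent of $k$. The weight
$$v_k:=\frac1{k+p}\log|\xi s_k|-3\e$$
therefore belongs to $\cH$ for large $k$. Since $|s_k(x)|_{k\tau+\alpha}=1$, we have $v_k(x)\to\tau(x)-3\e$. Thus $\sup\cH\ge\psi_E$ outside $\{\xi=0\}$, and the reverse inequality is obvious. By (a), $\sup\cH=\psi_E^*$ outside a pluripolar set.

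Next, $\cH$ is directed upwards. Indeed, if $u,u'\in\cH$ and $l$ is sufficiently divisible, then $\frac1{2l}\log(e^{2lu}+e^{2lu'})$ is a Fubini-Study weight. It lies between $\max(u,u')$ and $\max(u,u')+1/l$, so it belongs to $\cH$ for large $l$, by compactness of $E$. Finally, the functions $e^{u-\psi}$ are continuous, so by Lindel\"of's theorem $\sup\cH$ is the supremum of a countable subfamily. It is therefore the limit of an increasing sequence in $\cH$.

(ii) Put $w:=\psi_E^*$ and let $u_j$ be as in (i). Consider a point $x\notin E\cap\{w\ge\psi\}$ with $u_1(x)>-\infty$. It lies in a small coordinate ball $\Delta\Subset\{u_1>-\infty\}$ such that either $\Delta\cap E=\emptyset$, or $\sup_{\overline\Delta}w<\inf_{\overline\Delta}\psi$ in a local trivialization. Replace $u_j$ on $\Delta$ by the psh solution of $(dd^c\cdot)^n=0$ with the same boundary values. This gives an increasing sequence of psh weights $\tilde u_j\ge u_j$ \cite[Proposition 9.1]{BT}. The maximum principle gives $\tilde u_j\le\sup_{\overline\Delta}w$ on $\Delta$, so in both cases $\tilde u_j\le\psi$ on $E$. Hence $u_j\le\tilde u_j\le w$, and $\tilde u_j$ increases to $w$ almost everywhere. By \eqref{eq:lsc}, $\MA(w)$ vanishes on $\Delta$. Since it does not charge $\{u_1=-\infty\}$ either, the proof is complete. \qed

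\end{document}
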